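\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\mathbb S}^{N-1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Radial symmetry of limit profiles of semilinear parabolic equations with degenerate nonlinearities and compactly supported initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the limit profiles of bounded nonnegative solutions of $u_t-\Delta u=f(u)$ in $\R^N$, $N\ge2$, with compactly supported initial data. The nonlinearity is any $C^1$ function with $f(0)=0$; its zeros may be arbitrarily degenerate. We show that every nonconstant limit profile is a radially decreasing steady state with finite Dirichlet integral, and that all limit profiles have the same value at infinity. As a consequence, in a strictly increasing family of such solutions all but countably many converge to a constant. The main tool is a perturbation lemma for moving planes which requires neither a sign of $f'$ nor a decay rate.
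\end{abstract}

\section{Introduction}

This paper is concerned with the shape, for large times, of bounded solutions of
\begin{equation}\label{P}
\begin{aligned}
u_t-\Delta u&=f(u), &&x\in\R^N,\ t>0,\\
u(x,0)&=u_0(x), &&x\in\R^N.
\end{aligned}
\end{equation}
Throughout, $N\ge2$, $B_r(y)$ is the ball of radius $r$ centered at $y$, $B_r:=B_r(0)$, and
\begin{itemize}
\item[(h1)] $f\in C^1([0,\infty))$ and $f(0)=0$;
\item[(h2)] $u_0\in L^\infty(\R^N)$ is nonnegative and vanishes outside $B_R$ for some $R>0$.
\end{itemize}
We are interested in nonlinearities with degenerate zeros. Familiar examples are $f(s)=s^p(1-s)$ with $p>1$ and the smooth ignition and Arrhenius nonlinearities of combustion theory. Hypothesis (h1) also allows infinitely many zeros and sign changes.

The \emph{limit profiles} of a bounded solution $u$ are the elements of the nonempty set
\[
\omega(u):=\{z\in C(\R^N): u(\cdot,t_n)\to z\text{ locally uniformly for some }t_n\to\infty\}.
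\]
A \emph{steady state} is a bounded nonnegative solution $z\in C^2(\R^N)$ of $-\Delta z=f(z)$. We call $\inf z$ its \emph{base} and $\sup z$ its \emph{height}. It is a \emph{ground state} if $z(x)=\zeta(|x-\xi|)$ with $\xi\in\R^N$ and $\zeta'<0$ in $(0,\infty)$. We put $F(s):=\int_0^sf$.

Our main result reads as follows.

\begin{theo}\label{main}
Assume (h1), (h2) and let $u$ be a bounded global solution of \eqref{P}. Then there are a zero $\gamma$ of $f$ with $F(\gamma)=\max_{[0,\gamma]}F$ and a constant $C$ such that every $z\in\omega(u)$ is either the constant $\gamma$ or a ground state with base $\gamma$ and $\int_{\R^N}|\nabla z|^2\le C$.
\end{theo}

\begin{coro}\label{translates}
If, in addition, the heights of the ground states with finite Dirichlet integral form a set with empty interior, then $\omega(u)$ consists of translates of one steady state.
\end{coro}

For most solutions Theorem~\ref{main} yields convergence with no further hypothesis on $f$. We write $u_0\prec\tilde u_0$ if $u_0(\cdot+a)\le\tilde u_0$ for all $a\in\R^N$ close to $0$.

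\begin{theo}\label{generic}
Assume (h1). Let $u_\lambda$, $\lambda\in\Lambda\subset\R$, be bounded global solutions of \eqref{P} whose initial data $u_{0,\lambda}$ satisfy (h2), and let $u_{0,\lambda}\prec u_{0,\lambda'}$ for $\lambda<\lambda'$. Then
\begin{equation}\label{separation}
\sup z\le\inf\tilde z\qquad\text{for }z\in\omega(u_\lambda),\ \tilde z\in\omega(u_{\lambda'}),\ \lambda<\lambda'.
\end{equation}
For all but countably many $\lambda$, the solution $u_\lambda$ converges locally uniformly to a constant.
\end{theo}

One may take, for instance, $u_{0,\lambda}=(\lambda\varphi-1)^+$ with $\varphi\in C_c(\R^N)$ and $\lambda>0$, or the characteristic function of the $\lambda$-neighborhood of a compact set.

The symmetry in Theorem~\ref{main} comes from an elliptic result: if the moving planes can be started in every direction, then they can be moved all the way. For $e\in\Sn$ and $\lambda\in\R$ let
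\[
\Sigma(e,\lambda):=\{x: x\cdot e>\lambda\},\qquad \sigma_{e,\lambda}(x):=x+2(\lambda-x\cdot e)e,\qquad z^{e,\lambda}:=z\circ\sigma_{e,\lambda}-z .
\]

\begin{theo}\label{elliptic}
Let $f\in C^1([0,\infty))$ and let $z$ be a nonconstant steady state such that, for some $R>0$,
\begin{equation}\label{HR}
z^{e,\lambda}\ge0\quad\text{in }\Sigma(e,\lambda)\qquad\text{for all }e\in\Sn,\ \lambda\ge R.
\end{equation}
Then $z$ is a ground state.
\end{theo}

For $N=1$, Du and Matano \cite{DM} proved that bounded solutions of \eqref{P} converge to a constant or to a ground state for every locally Lipschitz $f$ with $f(0)=0$. They use the zero number, which is not available for nonradial solutions when $N\ge2$. In higher dimensions, convergence of localized solutions was proved for $f'(0)<0$ in \cite{FP,CDE,BJP}; see also \cite{Po} for asymptotic symmetry and \cite{Re} for recent progress on data without compact support.

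The closest result to ours is due to Du and Pol\'a\v cik \cite{DP}. They prove convergence to a constant or to a ground state under (h1) and (h2), provided that $f'$ is locally H\"older continuous and that certain zeros of $f$ are nondegenerate. Muratov and Zhong \cite{MZ} allow degenerate zeros for bistable, ignition and monostable nonlinearities, but their threshold results concern radially nonincreasing data. To our knowledge, it was open whether the limit profiles are radially symmetric when no nondegeneracy is assumed. Theorem~\ref{main} settles this question. It does not assert that $\omega(u)$ is always a single point; see Remark~\ref{final}.

If the base $\gamma$ satisfies $f'\le0$ in a right neighborhood of $\gamma$, Theorem~\ref{elliptic} is contained in the results of Gidas, Ni and Nirenberg \cite{GNN} and Li and Ni \cite{LN}. Without this sign, the usual arguments need a decay rate or an expansion at infinity, see \cite{GNN,Zou}. No such information is available here.

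We rely instead on a normalization like the one used by Salda\~na \cite{Sa} for competitive systems in bounded domains. There, an exact reflection inequality is transferred to nearby hyperplanes by means of second order estimates at corner points. When a component of the solution tends to zero, it is divided by its own size, and Harnack type estimates keep the constants uniform. In our problem the quantity that tends to zero is $\nabla z$, and the analogs of the corner points are the points where a hyperplane meets a distant level surface of $z$. After normalizing by $|\nabla z|$ we obtain estimates which are uniform in the level and hold up to these corners. They show that the midpoints of parallel chords of the level surfaces solve an equation in divergence form with an explicit asymptotic weight. A Liouville property of this equation then replaces the maximum principle near infinity. The use of midpoints is reminiscent of continuous Steiner symmetrization \cite{Br}, and the equation resembles the one in the Liouville theorem of \cite{BCN}. We need no quadratic bound on the growth of the energy.

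To apply Theorem~\ref{elliptic} we must know that limit profiles are steady states, although the energy of $u$ may tend to $-\infty$. For this we subtract the least energy of the functions lying below $u$. We also use this functional in moving frames, with exponential weights as in \cite{FM,MZ}, to bound the Dirichlet integral.

The paper is organized as follows. Section~\ref{sec:pert} contains the perturbation lemma and the proof of Theorem~\ref{elliptic}. Section~\ref{sec:energy} provides the energy estimates. Theorems~\ref{main} and~\ref{generic} and Corollary~\ref{translates} are proved in Section~\ref{sec:proofs}.

\section{A perturbation lemma at a degenerate zero}\label{sec:pert}

In this section $z$ is as in Theorem~\ref{elliptic} and $\gamma:=\inf z$. Applying \eqref{HR} to the hyperplane that bisects the segment $[x,y]$, we get
\begin{equation}\label{bisect}
z(x)\ge z(y)\qquad\text{if }|y|^2-|x|^2\ge2R|x-y|,\text{ in particular if }|y|\ge|x|+2R.
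\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $z>\gamma$, $z(x)\to\gamma$ as $|x|\to\infty$, $f(\gamma)=0$, and $f'(\gamma)\le0$.
\item[(ii)] $\partial_ez<0$ in $\Sigma(e,R)$. For $|x|>R$ the angle between $x$ and $-\nabla z(x)$ is at most $\arcsin(R/|x|)$.
\item[(iii)] If $z(x)=z(y)$, then $\big||x|^2-|y|^2\big|\le2R|x-y|$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{bisect}, $z\to\gamma$ at infinity. Hence $f(\gamma)=0$, and $z>\gamma$ by the strong maximum principle. If $f'(\gamma)>0$, then $-\Delta(z-\gamma)\ge\frac12f'(\gamma)(z-\gamma)$ in arbitrarily large balls. This is impossible, because their first Dirichlet eigenvalues tend to zero.

By \eqref{HR}, $\partial_ez\le0$ in $\Sigma(e,R)$. This function solves the linearized equation and, by (i), does not vanish identically there. So it is negative, and the bound on the angle follows by varying $e$. For $\lambda>R$ we now have $z^{e,\lambda}\not\equiv0$, hence $z^{e,\lambda}>0$ in $\Sigma(e,\lambda)$. This gives (iii).
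\end{proof}

In the next three lemmas we assume that $f'(\gamma)=0$. We begin with the normalization argument.

\begin{lemma}\label{normalization}
Let $w$ solve $\Delta w+f'(z)w=0$ in $\R^N$, with $|w|\le C|\nabla z|$ for large $|x|$. Then $|\nabla w|=o(|\nabla z|)$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $|x_n|\to\infty$, $e_n:=x_n/|x_n|$, and $\beta_n:=|\nabla z(x_n)|$. By Lemma~\ref{basic}(ii), the functions $g_n:=-\beta_n^{-1}\partial_{e_n}z(x_n+\cdot)$ are positive in $B_{|x_n|-R}$, and $g_n(0)\to1$. They solve linear equations whose potentials $f'(z(x_n+\cdot))$ tend to zero locally uniformly. By the Harnack inequality and elliptic estimates, a subsequence converges to a positive harmonic function in $\R^N$, which must be $1$. Using Lemma~\ref{basic}(ii) again, $\beta_n^{-1}|\nabla z(x_n+\cdot)|\to1$ locally uniformly. Thus a subsequence of $\beta_n^{-1}w(x_n+\cdot)$ converges in $C^1_{loc}$ to a bounded harmonic function, that is, to a constant.
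\end{proof}

Let $r=|x|$, $\theta=x/r$, and $\Omega_{ij}:=x_i\partial_j-x_j\partial_i$. Since $|\Omega_{ij}z|\le R|\nabla z|$, Lemma~\ref{normalization} applies to $\Omega_{ij}z$ as well as to $\partial_iz$. For $r>R$ put $h:=-\partial_rz=|\nabla z|(1+o(1))$ and write
\[
\nabla z=-b\,(x+\tau),\qquad b:=\frac hr,\qquad \tau_j:=-\frac1h\sum_i\theta_i\,\Omega_{ij}z .
\]
We have $\nabla h=o(h)$ and $\Omega_{ij}h=-\partial_r\Omega_{ij}z=o(h)$. Therefore, as $r\to\infty$,
\begin{equation}\label{slow}
\tau=O(1),\qquad D\tau=o(1),\qquad \partial_r\log b=o(1),\qquad \Omega_{ij}\log b=o(1).
\end{equation}

We now fix the direction $e_1$. We write $p=(p_1,p')$, $\sigma:=\sigma_{e_1,0}$, and $h_0(r):=h(re_1)$. It is essential that the following estimates are uniform as $p_1\to0$.

\begin{lemma}\label{midpoints}
If $p_1>0$ and $|p|$ is large, there is a unique $m(p)\in\R$ with
\begin{equation}\label{mdef}
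z(m(p)+p_1,p')=z(m(p)-p_1,p')=:z^*(p).
\end{equation}
The function $m$ is of class $C^1$, $|m|\le R$, and
\begin{equation}\label{equiv}
z^{e_1,\lambda}(p+\lambda e_1)\ge0\quad\text{if and only if}\quad m(p)\le\lambda .
\end{equation}
As $|p|\to\infty$, uniformly in $p_1>0$,
\begin{equation}\label{mest}
\nabla m=o(1),\qquad \partial_1z^*=-h_0(|p|)\frac{p_1}{|p|}\,(1+o(1)).
\end{equation}
\end{lemma}
\begin{proof}
Let $G(\lambda):=z(\lambda-p_1,p')-z(\lambda+p_1,p')$. By \eqref{HR} and Lemma~\ref{basic}(iii), $G(-R)\le0\le G(R)$ and all zeros of $G$ lie in $[-R,R]$. Let $\lambda$ be a zero, and put $x:=(\lambda+p_1,p')$, $y:=(\lambda-p_1,p')$. Both $|x|-|y|$ and the angle between $x$ and $y$ are $O(p_1/|p|)$. Hence \eqref{slow} gives
\begin{equation}\label{bxy}
b(y)=b(x)\big(1+o(p_1/|p|)\big),\qquad b(x)=\frac{h_0(|p|)}{|p|}(1+o(1)).
\end{equation}
With $\kappa(x):=x_1+\tau_1(x)$, so that $\partial_1z=-b\kappa$, we claim that
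\begin{equation}\label{kappa}
\tau(x)-\tau(y)=o(p_1),\qquad \kappa(x)=p_1+o(p_1),\qquad \kappa(y)=-p_1+o(p_1).
\end{equation}
It suffices to check this along sequences on which $p_1$ tends to infinity or stays bounded. In the first case \eqref{kappa} holds because $\tau$ and $\lambda$ are bounded. In the second case the whole segment $[y,x]$ tends to infinity. By \eqref{slow}, for $|s|\le p_1$,
\[
\tau(\lambda+s,p')=\tau(\lambda,p')+o(p_1),\qquad b(\lambda+s,p')=b(x)(1+o(1)).
\]
Thus $\kappa(\lambda+s,p')=\kappa(\lambda,p')+s+o(p_1)$. The integral of $b\kappa$ over the segment is $z(y)-z(x)=0$. Therefore $\kappa(\lambda,p')=o(p_1)$, and \eqref{kappa} follows.

From \eqref{bxy} and \eqref{kappa} we obtain
\[
G'(\lambda)=\partial_1z(y)-\partial_1z(x)=2b(x)p_1(1+o(1)),\qquad \nabla z(x)-\sigma\nabla z(y)=o(b(x)p_1).
\]
So $G'>0$ at every zero of $G$. Hence the zero is unique, it is a $C^1$ function of $p$, and \eqref{equiv} holds. Differentiation of \eqref{mdef} gives $G'(m)\nabla m=\nabla z(x)-\sigma\nabla z(y)$ and $\partial_1z^*=(1+\partial_1m)\partial_1z(x)$. This proves \eqref{mest}.
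\end{proof}

Since $\nabla m$ is bounded, $m$ extends to a Lipschitz function on $\R^N$ which is even in $p_1$ and satisfies \eqref{mdef} for large $|p|$. The next lemma is our substitute for the maximum principle near infinity.

\begin{lemma}\label{liouville}
If $r_0$ is large enough and $m\le\lambda$ on $\partial B_{r_0}$, then $m\le\lambda$ in $\R^N\setminus B_{r_0}$.
\end{lemma}
\begin{proof}
\emph{Step 1: an equation for $m$.} The $C^1$ vector field
\[
Y:=\partial_1z\,\nabla z-\big(\tfrac12|\nabla z|^2-F(z)\big)e_1
\]
is divergence free. Let $\Psi(p):=p+m(p)e_1$, $m_1:=\partial_1m$, and
\[
\tilde Y:=(1+m_1)\,Y\circ\Psi-(\nabla m\cdot Y\circ\Psi)\,e_1 .
\]
For smooth $m$ one has $\operatorname{div}\tilde Y=(1+m_1)(\operatorname{div}Y)\circ\Psi$. By mollification, $\operatorname{div}\tilde Y=0$ in $\R^N$ in the sense of distributions. For large $|p|$ the function $z^*=z\circ\Psi$ is even in $p_1$, and $(\nabla z)\circ\Psi=\nabla z^*-\frac{\partial_1z^*}{1+m_1}\nabla m$. Substituting, we find
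\[
\tilde Y=Y^*-(\partial_1z^*)^2\Big(\frac{\nabla m}{1+m_1}-\frac{|\nabla m|^2}{2(1+m_1)^2}e_1\Big),
\]
where $Y^*$ is formed from $z^*$ as $Y$ is from $z$. Since $\sigma Y^*(\sigma p)=-Y^*(p)$, we get $\tilde Y(p)+\sigma\tilde Y(\sigma p)=-2Q(p)$ with
\[
Q:=(\partial_1z^*)^2\Big(\frac{\nabla m}{1-m_1^2}+\frac{m_1|\nabla m|^2}{(1-m_1^2)^2}e_1\Big).
\]
Write now $r=|p|$ and $\theta=p/r$. By \eqref{mest}, if $r_0$ is large, then $Q$ is bounded and continuous for $r\ge r_0$ and
\begin{equation}\label{Qest}
\big|Q-h_0(r)^2\theta_1^2\,\nabla m\big|\le\tfrac1{2N}\,h_0(r)^2\theta_1^2\,|\nabla m| .
\end{equation}
Moreover, $\int_{\{r>r_0\}}Q\cdot\nabla\eta=0$ for every compactly supported Lipschitz function $\eta$ which is even in $p_1$ and constant in $B_{r_0}$. Radial test functions show that
\begin{equation}\label{flux}
\int_{\Sn}Q(r\theta)\cdot\theta\,d\theta=0\qquad\text{for }r\ge r_0.
\end{equation}
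Let $g(s)=s$ or $g(s)=(s-\lambda)^+$. The test functions $\chi(r)g(m)$ with $\chi\in C_c^\infty((r_0,\infty))$ show that
\begin{equation}\label{Jg}
J_g(r):=r^{N-1}\!\int_{\Sn}g(m)\,Q\cdot\theta\,d\theta\quad\text{satisfies}\quad J_g'=r^{N-1}\!\int_{\Sn}Q\cdot\nabla g(m)\,d\theta\ge0 .
\end{equation}

\emph{Step 2: $m$ has finite weighted energy.} Let $\bar m(r)$ be the mean of $m(r\,\cdot)$ with respect to $\theta_1^2\,d\theta$, and define $\mu,X,Z\ge0$ by
\[
\mu:=r^{N-1}h_0^2,\qquad X^2:=\int_{\Sn}(m-\bar m)^2\theta_1^2\,d\theta,\qquad Z^2:=\int_{\Sn}|\nabla m|^2\theta_1^2\,d\theta .
\]
The function $\varphi:=\theta_1(m-\bar m)$ is odd in $\theta_1$ and orthogonal to $\theta_1$. It is therefore orthogonal to all spherical harmonics of degree at most one, and
\[
\int_{\Sn}\theta_1^2|\nabla_\theta m|^2=\int_{\Sn}\big(|\nabla_\theta\varphi|^2-(N-1)\varphi^2\big)\ge(N+1)X^2 .
\]
In particular $X\le rZ$. Let $J:=J_g$ for $g(s)=s$. By \eqref{flux} we may replace $m$ by $m-\bar m$ in the definition of $J$. Then \eqref{Qest} and \eqref{Jg} give, for a.e.\ $r$,
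\[
|J-\mu XX'|\le\tfrac1{2N}\mu XZ,\qquad J'\ge\tfrac12\mu Z^2 .
\]
Suppose that $J(r_1)>0$ for some $r_1$. Then $J>0$, and hence $X>0$, in $[r_1,\infty)$. In this interval
\[
\Big(\log X+\frac{\log J}{2N^2}\Big)'\ge\frac J{\mu X^2}+\frac{\mu Z^2}{4N^2J}-\frac Z{2NX}\ge\frac Z{2NX}\ge\frac1{2Nr}.
\]
So $XJ^{1/(2N^2)}\ge c\,r^{1/(2N)}$ with $c>0$. This is impossible, because $X$ is bounded and $J\le Cr^{N-1}$. Hence $J\le0$, and $\int_{r_0}^\infty\mu Z^2\,dr\le-2J(r_0)<\infty$.

\emph{Step 3.} Let $g(s)=(s-\lambda)^+$. Then $J_g(r_0)=0$ and $J_g$ is nondecreasing. Replacing $g(m)$ by $g(m)-g(\bar m)$, we get $|J_g|\le2\mu XZ\le2r\mu Z^2$. By Step 2 the right hand side tends to zero along a sequence $r_n\to\infty$. Thus $J_g\equiv0$. By \eqref{Qest} and \eqref{Jg}, $\nabla g(m)=0$ a.e.\ outside $B_{r_0}$, and so $g(m)=0$ there.
\end{proof}

We can now prove the perturbation lemma, in which $f'(\gamma)=0$ is no longer assumed.

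\begin{prop}\label{perturbation}
Let $e\in\Sn$ and $|\lambda|\le R$. If $z^{e,\lambda}\ge0$ and $z^{e,\lambda}\not\equiv0$ in $\Sigma(e,\lambda)$, then $z^{e,\lambda'}\ge0$ in $\Sigma(e,\lambda')$ for all $\lambda'$ close to $\lambda$.
\end{prop}
\begin{proof}
We may take $e=e_1$. By the strong maximum principle and Hopf's lemma, $z^{e,\lambda}>0$ in $\Sigma(e,\lambda)$ and $\partial_ez^{e,\lambda}>0$ on $\partial\Sigma(e,\lambda)$. So, for any fixed $\rho$, we have $z^{e,\lambda'}\ge0$ in $\Sigma(e,\lambda')\cap B_\rho$ when $\lambda'$ is close to $\lambda$.

If $f'(\gamma)=0$, take $\rho=r_0+R+1$ and apply \eqref{equiv} and Lemma~\ref{liouville}. If $f'(\gamma)<0$, take $\rho$ such that $f$ is strictly decreasing in $[\gamma,\sup_{|x|\ge\rho}z]$. Since $z^{e,\lambda'}$ vanishes at infinity, a negative infimum would be attained outside $B_\rho$. At such a point $\Delta z^{e,\lambda'}=f(z)-f(z\circ\sigma_{e,\lambda'})<0$, a contradiction.
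\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Let $\lambda(e)$ be the infimum of all $\lambda$ such that $z^{e,\lambda'}\ge0$ in $\Sigma(e,\lambda')$ for every $\lambda'\ge\lambda$. By \eqref{HR} and Lemma~\ref{basic}(ii), $|\lambda(e)|\le R$. By Proposition~\ref{perturbation}, $z^{e,\lambda(e)}\equiv0$. As in Lemma~\ref{basic}(ii), $\partial_ez<0$ in $\Sigma(e,\lambda(e))$. Hence a maximum point $\xi$ of $z$ satisfies $\xi\cdot e=\lambda(e)$ for every $e$. Thus $z$ is radially symmetric about $\xi$, with negative radial derivative.
\end{proof}

\section{Energy estimates}\label{sec:energy}

From now on $u$ is as in Theorem~\ref{main} and $M:=\sup u$. We modify $f$ outside $[0,M]$ so that it vanishes in $(-\infty,0]$ and has a Lipschitz constant $L$ on $\R$. Comparison with $e^{Lt}e^{t\Delta}u_0$ shows that $u(\cdot,t)$ vanishes at infinity. By parabolic estimates, $\nabla u$, $D^2u$, and $u_t$ are bounded and uniformly H\"older continuous for $t\ge1$.

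For $c\in\R^N$ with $|c|\le1$, let $L^2_c$ and $H^1_c$ be the spaces associated with the measure $e^{c\cdot x}dx$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2_c$, and $\wedge$, $\vee$ for minimum and maximum. The energy
\[
E_c(w):=\int_{\R^N}\big(\tfrac12|\nabla w|^2-F(w)\big)e^{c\cdot x}\,dx
\]
satisfies
\begin{equation}\label{lattice}
E_c(v\wedge w)+E_c(v\vee w)=E_c(v)+E_c(w).
\end{equation}
The function $U(x,t):=u(x+ct,t)$ solves $U_t=e^{-c\cdot x}\operatorname{div}(e^{c\cdot x}\nabla U)+f(U)$. The linear part is self-adjoint and nonpositive in $L^2_c$. By standard semigroup theory \cite[Chapter 3]{He}, $U\in C^1((0,\infty);L^2_c)\cap C((0,\infty);H^1_c)$, the norm of $U(1)$ in $H^1_c$ is bounded independently of $c$, and $\frac d{dt}E_c(U)=-\|U_t\|^2$. Define
\[
\ell_c(t):=\min\{E_c(w): w\in H^1_c,\ 0\le w\le U(t)\},\qquad \Phi_c(t):=E_c(U(t))-\ell_c(t)\ge0 .
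\]
The minimum is attained, by weak compactness and dominated convergence. Since $\ell_c(1)\ge-\frac L2\|U(1)\|^2$, there is $K>0$ with $\Phi_c(1)\le K$ for all $|c|\le1$.

\begin{lemma}\label{lyapunov}
The function $\Phi_c$ is locally Lipschitz. For a.e.\ $s>0$ and every minimizer $v$ for $\ell_c(s)$,
\[
\Phi_c'(s)\le-\int_{\R^N}\big(U_t^-(s)\big)^2e^{c\cdot x}\,dx-\int_{\{v<U(s)\}}\big(U_t^+(s)\big)^2e^{c\cdot x}\,dx .
\]
\end{lemma}
\begin{proof}
Let $s,t>0$, let $v$ be a minimizer for $\ell_c(s)$, and put $\psi:=(v-U(t))^+$. Then
\[
0\le\psi\le(U(s)-U(t))^+\,1_{\{v>U(t)\}} .
\]
By \eqref{lattice} and the equation for $U$,
\[
\ell_c(s)=E_c(v\wedge U(t))+E_c(U(t)+\psi)-E_c(U(t))\ge\ell_c(t)-\langle U_t^+(t),\psi\rangle-\tfrac L2\|\psi\|^2 .
\]
As $s$ and $t$ are arbitrary, $\ell_c$ is locally Lipschitz. Suppose that $\ell_c$ is differentiable at $s$. Divide by $s-t$ and let $t\uparrow s$. Since $1_{\{v>U(t)\}}\to0$ pointwise in $\{v<U(s)\}$, we obtain
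\[
\ell_c'(s)\ge-\int_{\{v=U(s)\}}\big(U_t^+(s)\big)^2e^{c\cdot x}\,dx .
\]
Subtracting this from $\frac d{dt}E_c(U)=-\|U_t\|^2$ gives the claim.
\end{proof}

We omit the index $c$ when $c=0$. Lemma~\ref{lyapunov} implies that
\begin{gather}
E(u(t))-E(w)\le K\qquad\text{for }t\ge1,\ w\in H^1(\R^N),\ 0\le w\le u(t),\label{quasimin}\\
\int_1^\infty\!\!\int_{\R^N}\big((u_t+c\cdot\nabla u)^-\big)^2e^{c\cdot x-|c|^2t}\,dx\,dt\le K\qquad\text{for }|c|\le1.\label{moving}
\end{gather}

\begin{lemma}\label{steady}
Every $z\in\omega(u)$ is a steady state. If $\gamma=\inf z$, then for every $s>0$ there is a minimizer $v\le\gamma$ for $\ell(s)$, and
\begin{equation}\label{diss}
\int_1^\infty\!\!\int_{\{u(t)>\gamma\}}u_t^2\,dx\,dt\le K .
\end{equation}
\end{lemma}
\begin{proof}
Let $v$ be a minimizer for $\ell(s)$. For $0\le\eta\in H^1(\R^N)$ and $\varepsilon>0$ we have $E(v-\varepsilon\eta)\ge E((v-\varepsilon\eta)^+)\ge E(v)$. So $-\Delta v\le f(v)$ weakly in $\R^N$. Testing with $(v-u(t))^+$ and using Gronwall's lemma, we get $v\le u(t)$ for $t\ge s$. Thus $v$ lies below the Lipschitz function $V:=\liminf_{t\to\infty}u(\cdot,t)$, and Lemma~\ref{lyapunov} yields $\int_1^\infty\int_{\{u(t)>V\}}u_t^2\le K$.

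Let $u(\cdot,t_n)\to z$. Along a subsequence, $u(\cdot,t_n+\cdot)$ converges in $C^{2,1}_{loc}(\R^N\times\R)$ to a solution $W\ge V$, and $W_t=0$ in the open set $\{W>V\}$. If $W(x,t)=V(x)$, then $t$ is a minimum point of $W(x,\cdot)$, and again $W_t(x,t)=0$. So $z=W(\cdot,0)$ is a steady state.

To bound $v$ we use the sliding method \cite{BN}. Assume first that $\gamma>0$. The set $A:=\{a\in\R^N: v\le z(\cdot+a)\}$ is closed and contains $0$. For $a\in A$, the function $y:=z(\cdot+a)-v\ge0$ satisfies $-\Delta y+Ly\ge0$, and $y\not\equiv0$ because $v$ vanishes at infinity. By the weak Harnack inequality, $y$ has a positive essential infimum on every ball. Since $v\le\gamma$ outside some ball, $A$ is open. Hence $A=\R^N$ and $v\le\gamma$.

If $\gamma=0$, we claim that $\ell(s)=0$, so that $v=0$ is a minimizer. Otherwise, by truncation, $E$ has a negative minimum on $\{w\in H^1(\R^N):0\le w\le u(s)1_{B_\rho}\}$ for large $\rho$. As above, a minimizer $v\not\equiv0$ is a subsolution in $\R^N$ and $v\le z$. Then $z>0$ by the strong maximum principle. Since $v$ has compact support, the sliding argument applies and gives $v\le0$, a contradiction.

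Finally, \eqref{diss} follows from Lemma~\ref{lyapunov}, because $\{u(s)>\gamma\}\subset\{v<u(s)\}$.
\end{proof}

\section{Limit profiles}\label{sec:proofs}

\subsection{Symmetry and bases}

We use the reflection argument of Jones \cite{Jo}. For $\lambda\ge R$, the function $u^{e,\lambda}$ solves a linear parabolic equation with a bounded coefficient in $\Sigma(e,\lambda)$. It vanishes on the boundary and is initially nonnegative by (h2). Hence $u(\cdot,t)$ and all limit profiles satisfy \eqref{HR} and \eqref{bisect}. By Lemma~\ref{steady} and Theorem~\ref{elliptic},
\begin{equation}\label{shape}
\text{every $z\in\omega(u)$ is constant or a ground state with center in $\overline{B_R}$.}
\end{equation}
Note also that $\max_{\R^N}u(\cdot,t)=\max_{\overline{B_R}}u(\cdot,t)$. Let $\Gamma$ be the set of bases of the elements of $\omega(u)$. It consists of zeros of $f$.

\begin{lemma}\label{levels}
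There is $F^*$ such that $F(\gamma)=\max_{[0,\gamma]}F=F^*$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Let $u(t_n)\to z$ and $0\le s<\gamma=\inf z$. For $\rho\ge1$ take $\psi$ with $s\le\psi\le M$, $|\nabla\psi|\le M$, $\psi=s$ in $B_\rho(y)$, and $\psi=M$ outside $B_{\rho+1}(y)$. Apply \eqref{quasimin} to $w=u(t_n)\wedge\psi$, and let first $n\to\infty$ and then $|y|\to\infty$. This gives $(F(s)-F(\gamma))|B_\rho|\le K+C\rho^{N-1}$. Letting $\rho\to\infty$, we get $F(s)\le F(\gamma)$.

Suppose that $\gamma<\gamma'$ belong to $\Gamma$ and $F(\gamma)<F(\gamma')$. Choose $s\in(\gamma,\gamma')$ with $F(s)>F(\gamma)$, and let $\psi:=s\min\{1,(\rho+1-|x|)^+\}$. There is $t$ with $\psi\le u(t)$. Let $v\le\gamma$ be a minimizer for $\ell(t)$. By \eqref{lattice} and the first part,
\[
0\le E(v\vee\psi)-E(v)=E(\psi)-E(v\wedge\psi)\le(F(\gamma)-F(s))|B_\rho|+C\rho^{N-1}.
\]
This is false for large $\rho$.
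\end{proof}

\subsection{The Dirichlet integral}

Let $z=\zeta(|\cdot-\xi|)$ be a ground state with base $\gamma$. Put $h:=-\zeta'$ and $D(r):=\int_{B_r(\xi)}|\nabla z|^2$, so that $D'=|\Sn|r^{N-1}h^2$. The radial equation and the Pohozaev identity give
\begin{gather}
\tfrac12h(r)^2+F(\zeta(r))-F(\gamma)=(N-1)\int_r^\infty\frac{h(\rho)^2}{\rho}\,d\rho\ge0,\label{hamilton}\\
N\int_{B_r(\xi)}\big(F(z)-F(\zeta(r))\big)\,dx=\tfrac{N-2}2D(r)+\tfrac12rD'(r).\label{pohozaev}
\end{gather}
For $N\ge3$, we call $\gamma$ \emph{supercritical} if there are $C>0$ and $q>2^*:=\frac{2N}{N-2}$ such that
\begin{equation}\label{supercritical}
F(s)-F(\gamma)\le C(s-\gamma)^q\qquad\text{for }s\in[\gamma,M].
\end{equation}

\begin{lemma}\label{dichotomy}
Let $z\in\omega(u)$ have base $\gamma$, and suppose that $\int|\nabla z|^2>NK$. Then $\int|\nabla z|^2=\infty$, $N\ge5$, $\gamma$ is supercritical, and $\gamma=\max\Gamma$.
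\end{lemma}
\begin{proof}
Let $u(t_n)\to z$ and $r>0$. By \eqref{bisect}, the sets $\{u(t_n)>\zeta(r)\}$ lie in a fixed ball for large $n$. We apply \eqref{quasimin} to $w=u(t_n)\wedge\zeta(r)$ and pass to the limit. With \eqref{pohozaev} we obtain
\[
K\ge\int_{B_r(\xi)}\big(\tfrac12|\nabla z|^2-F(z)+F(\zeta(r))\big)\,dx=\tfrac1N\big(D(r)-\tfrac12rD'(r)\big).
\]
So $(D(r)-NK)/r^2$ is nondecreasing. By assumption it is eventually positive. Hence, for large $r$, we have $D(r)\ge c\,r^2$ with $c>0$, and $rD'(r)\ge D(r)$. In particular $|\Sn|\rho^Nh(\rho)^2\ge D(r)$ for $\rho\ge r$. Integrating $h$ over $(r,2r)$, we find
\begin{equation}\label{slowdecay}
(\zeta(r)-\gamma)^2\ge c_1r^{2-N}D(r)\ge c_2r^{4-N}.
\end{equation}
Since $\zeta(r)\to\gamma$, this forces $N\ge5$. By \eqref{hamilton}, an integration by parts, and \eqref{slowdecay},
\[
F(\zeta(r))-F(\gamma)\le C\int_r^\infty\frac{D(\rho)}{\rho^{N+1}}\,d\rho\le C\,\frac{(\zeta(r)-\gamma)^2}{r^2}\le C(\zeta(r)-\gamma)^{2+\frac4{N-4}}
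\]
for large $r$. The last exponent exceeds $2^*$, so $\gamma$ is supercritical.

Finally, \eqref{hamilton} and \eqref{pohozaev} give $N\int_{B_r(\xi)}(F(z)-F(\gamma))\ge\frac{N-2}2D(r)\to\infty$. If $\Gamma$ contained some $\gamma'>\gamma$, the integrand would be nonpositive outside a ball by Lemma~\ref{levels}. Hence $\gamma=\max\Gamma$.
\end{proof}

\begin{lemma}\label{trap}
Let $N\ge3$ and let $\gamma\in\Gamma$ be supercritical. Then $d(t):=\int|\nabla(u(t)-\gamma)^+|^2$ is bounded for $t\ge1$.
\end{lemma}
\begin{proof}
We first show that $\liminf_{t\to\infty}d(t)<\infty$. Use \eqref{moving} with $c=\varepsilon e$, where $e\in\Sn$ and $0<\varepsilon<1$. The weight is at least $\frac13$ if $x\cdot e>0$ and $t\le\varepsilon^{-2}$. Since $\varepsilon(\partial_eu)^-\le(u_t+\varepsilon\partial_eu)^-+|u_t|$, we deduce from \eqref{diss} that
\[
\varepsilon^2\int_1^{\varepsilon^{-2}}\!\!\int_{\{u(t)>\gamma,\ x\cdot e>0\}}\big((\partial_eu)^-\big)^2\,dx\,dt\le8K .
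\]
If $|x|\ge2R$, then $\partial_eu(x,t)\le0$ for all $e$ in the cap $\{x\cdot e\ge|x|/2\}$. The integral of $(\partial_eu)^2$ over this cap is at least a fixed positive multiple of $|\nabla u|^2$. We integrate over $e$ and use that $\nabla u$ is bounded in $B_{2R}$. This gives $\varepsilon^2\int_1^{\varepsilon^{-2}}d(t)\,dt\le C$ with $C$ independent of $\varepsilon$, as required.

Suppose now that the continuous function $d$ is unbounded. Then for every large $A$ there are $t_n\to\infty$ with $d(t_n)=A$ and $u(t_n)\to z\in\omega(u)$. The functions $y_n:=(u(t_n)-\gamma)^+$ are bounded in $L^{2^*}$, so $\inf z\le\gamma$. By \eqref{bisect}, $y_n\to y:=(z-\gamma)^+$ uniformly in $\R^N$, and hence in $L^q$.

Lemma~\ref{dichotomy} shows that $\int|\nabla z|^2\le NK$. Indeed, either $\inf z<\gamma$, and then $\inf z$ is not the maximum of $\Gamma$, or $\inf z=\gamma$, and then $\int|\nabla z|^2\le A<\infty$. By the Sobolev inequality and $y\le M$, it follows that $\int y^q\le C'$ with $C'$ independent of $A$. Now \eqref{quasimin} and \eqref{supercritical} yield
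\[
K\ge E(u(t_n))-E(u(t_n)\wedge\gamma)\ge\frac A2-C\int y_n^q .
\]
In the limit $A\le2(K+CC')$, which is false for large $A$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
If some $z\in\omega(u)$ had $\int|\nabla z|^2>NK$, this integral would be infinite by Lemma~\ref{dichotomy} and finite by Lemma~\ref{trap}. So $\int|\nabla z|^2\le NK$ on $\omega(u)$. In view of \eqref{shape} and Lemma~\ref{levels}, it remains to show that $\Gamma$ has only one element. Suppose that $z,z'\in\omega(u)$ have bases $\gamma<\gamma'$.

Let $N\ge3$. Since $F\le F(\gamma)$ in $[\gamma,\gamma']$, the base $\gamma$ is supercritical. Lemma~\ref{trap} gives $(z'-\gamma)^+\in L^{2^*}$, which contradicts $z'\ge\gamma'$.

Let $N=2$. If $f=0$ in $[\gamma,\gamma']$, then $z$ is radial, bounded, and harmonic near infinity, so $z\equiv\gamma$ by \eqref{shape}. Then $u\le\frac12(\gamma+\gamma')$ at some time, and hence at all later times. This contradicts $z'\ge\gamma'$. Therefore $F\le F^*-\delta$ in some interval $[s_1,s_2]\subset(\gamma,\gamma')$, with $\delta>0$ and $s_1<s_2$. This interval does not meet $\Gamma$.

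Consider a ground state in $\omega(u)$ with base below $s_1$. By \eqref{hamilton}, $h\ge\sqrt{2\delta}$ wherever $s_1\le\zeta\le s_2$. So $\zeta(\rho)\ge s_2$ implies $2\pi\rho\sqrt{2\delta}\,(s_2-s_1)\le2K$. Hence there is a point $x_0$ at which all limit profiles with base below $s_1$ are smaller than $s_2$. All other limit profiles are larger than $s_2$ at $x_0$. Both kinds occur, so $u(x_0,t_n)=s_2$ for some $t_n\to\infty$. This produces a limit profile of neither kind, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{translates}]
The heights of the limit profiles are the limit points of the continuous function $t\mapsto\max u(\cdot,t)$, so they form an interval. By Theorem~\ref{main} and the hypothesis, this interval is a point. A radial steady state is determined, up to translation, by its value at the center.
\end{proof}

In the last proof we compare a solution with translates of a smaller one, as in \cite{Zl,DM}, and use a variant of the monotone separation argument of Peletier and Serrin \cite{PS}.

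\begin{proof}[Proof of Theorem~\ref{generic}]
Let $\gamma_\lambda$ be the base that Theorem~\ref{main} assigns to $u_\lambda$. Let $\lambda<\lambda'$ and $z\in\omega(u_\lambda)$. We must show that $\sup z\le\gamma_{\lambda'}$. By the comparison principle there is $\tilde z\in\omega(u_{\lambda'})$ with $z(\cdot+a)\le\tilde z$ for all small $a$. In particular $\gamma_\lambda\le\gamma_{\lambda'}$, and we may assume that $z$ is not constant.

If $\gamma_\lambda<\gamma_{\lambda'}$, then the set of all $a$ with $z(\cdot+a)\le\tilde z$ is open and closed, as in Lemma~\ref{steady}. Hence $\sup z\le\gamma_{\lambda'}$.

Suppose that $\gamma_\lambda=\gamma_{\lambda'}=:\gamma$. Then $z$ and $\tilde z$ are ground states, with radial profiles $\zeta$ and $\tilde\zeta$. Choose a small $a$ such that the centers of $z(\cdot+a)$ and $\tilde z$ are at distance $\delta>0$. On the line through these centers we read off that $\zeta(r)\le\tilde\zeta(r+\delta)$ for $r\ge0$. So the inverse functions satisfy $\tilde r(s)\ge r(s)+\delta$ for $s\in(\gamma,\zeta(0))$. Regard $h=-\zeta'$ and $\tilde h=-\tilde\zeta'$ as functions of the level $s$. Then
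\[
r'=-\frac1h,\qquad \Big(\frac{h^2}2\Big)'=(N-1)\frac hr-f(s),
\]
and likewise for $\tilde r$, $\tilde h$. The function $P:=\frac12r^{N-1}(\tilde h^2-h^2)$ therefore satisfies
\[
P'=(N-1)r^{N-2}\Big(\frac r{\tilde r}\,\tilde h-h-\frac{\tilde h^2-h^2}{2h}\Big)<-(N-1)r^{N-2}\,\frac{(\tilde h-h)^2}{2h}\le0 .
\]
Since $P\to0$ as $s\uparrow\zeta(0)$, we get $\tilde r^{N-1}\tilde h^2\ge2P\ge c>0$ for $s$ near $\gamma$. Thus $\int|\nabla\tilde z|^2=\infty$, contrary to Theorem~\ref{main}. This proves \eqref{separation}.

Let $\beta_\lambda:=\sup\{\sup z: z\in\omega(u_\lambda)\}$. By \eqref{separation}, the open intervals $(\gamma_\lambda,\beta_\lambda)$ are pairwise disjoint. So $\beta_\lambda=\gamma_\lambda$, that is, $\omega(u_\lambda)=\{\gamma_\lambda\}$, for all but countably many $\lambda$.
\end{proof}

\begin{remark}\label{final}
When $\omega(u)$ contains ground states, we have not shown that they all have the same center. Outside the setting of Corollary~\ref{translates}, we have not shown that they have the same height either. Under the hypotheses of \cite{DP} both statements are true. If $f'(\gamma)=0$, however, zero lies in the essential spectrum of the linearization at a ground state, and arguments based on a spectral gap do not apply. Whether every bounded solution of \eqref{P} converges under (h1) and (h2) alone is left open.
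\end{remark}

\end{document}
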